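\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\st}{\mathbf{s}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
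\title[GCD with moving targets of unbounded degree]{Greatest common divisors with moving targets of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieve and Wang bounded the greatest common divisor of two moving polynomials of fixed degree at $S$-unit points. We allow the degree to move as well. For almost all points of height at most $R$ in a finitely generated Zariski dense subgroup of $\Gm^n$, the trivial bound for the logarithmic greatest common divisor can be reduced by any constant factor, simultaneously for all coprime pairs of degree at most $d$ and height at most $\eta\geq d$, provided that $d^{n-1}\eta=\mathrm{o}(R)$. The threshold $d^{n-1}\eta\asymp R$ is optimal, and we save a power of $R/(d^{n-1}\eta)$. The coefficients may be arbitrary algebraic numbers, and the group may be replaced by an arbitrary coset. The proof does not use the Subspace Theorem. We give applications to linear recurrence sequences, including sequences of growing order.
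\end{abstract}

\maketitle

\section{Introduction}

Building on work of Bugeaud--Corvaja--Zannier \cite{BCZ}, Corvaja--Zannier \cite{CZ} and Levin \cite{Levin}, Grieve and Wang proved the following inequality for polynomials whose coefficients vary with the point. Here $h$ is the absolute logarithmic Weil height and $h(u)=h(u_1)+\dots+h(u_n)$. We write $h(f,g)$ for the height of the projective point formed by $1$ and all the coefficients of $f$ and $g$.

\begin{theorem}[{\cite[Theorem 1.2]{GW}}]\label{GW}
Let $\kk$ be a number field and let $S$ be a finite set of its places which contains the archimedean ones. For $\alpha$ in an infinite index set, let $u(\alpha)\in(\mathcal O_{\kk,S}^\times)^n$, and let $f_\alpha,g_\alpha\in\kk[x_1,\dots,x_n]$ be coprime and not both zero at the origin. Suppose that their degrees are positive and independent of $\alpha$, and that $h(f_\alpha,g_\alpha)=\mathrm{o}(h(u(\alpha)))$. Given $\epsilon>0$, one of the following holds.
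\begin{enumerate}
\item[(i)] $\log\gcd(f_\alpha(u(\alpha)),g_\alpha(u(\alpha)))<\epsilon h(u(\alpha))$ for infinitely many $\alpha$.
\item[(ii)] The points $u(\alpha)$ lie in translates, by points of height $\mathrm{o}(h(u(\alpha)))$, of finitely many proper algebraic subgroups of $\Gm^n$.
\end{enumerate}
\end{theorem}

Xiao \cite{Xiao} later extended Levin's inequality to almost $S$-units. For a given pair of polynomials, Noubissie \cite{Nou} bounded the number and the degrees of the exceptional hypersurfaces in Xiao's theorem. These results depend on Schmidt's Subspace Theorem, applied in a dimension which grows with the degrees. For a weaker but effective estimate, see Masser's appendix to \cite{CZM}. As reported in \cite{Levin26}, two proofs of effective forms of Vojta's conjecture were announced in December 2026; we make no use of them. That conjecture concerns one variety at a time, and its statement contains no uniformity in the degree. We know of no version of Theorem \ref{GW} for general polynomials in which the degrees may grow at a prescribed rate.

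Our purpose is to determine how fast the degrees may grow at a typical point. Recall from \cite{Levin} that, for $a,b\in\Qb$ not both zero,
$$
\log\gcd(a,b)=\int\log^+\frac1{\max\{|a|_v,|b|_v\}}.
$$
The integral sign denotes the normalized sum over all places $v$; see Section \ref{prelim}. For polynomials $f,g$ and $z\in\Gm^n(\Qb)$, let $M_v(z)$ be the largest $v$-adic absolute value at $z$ of a monomial $x^m$ which occurs in $f$ or in $g$, and put
$$
\GG(f,g;z)=\int\log^+\frac{M_v(z)}{\max\{|f(z)|_v,|g(z)|_v\}}.
$$
If $f$ or $g$ has a nonzero constant term, then $M_v(z)\geq1$, so $\log\gcd(f(z),g(z))\leq\GG(f,g;z)$. For polynomials of degree $d$ and small height, the trivial bound for these quantities has order $d\,h(z)$. For a subgroup $\Gamma$ of $\Gm^n(\Qb)$ put $\Gamma(R)=\{\gamma\in\Gamma:h(\gamma)\leq R\}$.

\begin{theorem}\label{main}
Let $n\geq2$ and let $\Gamma\subset\Gm^n(\Qb)$ be a finitely generated Zariski dense subgroup. There are constants $c,C>0$, depending only on $\Gamma$, with the following property. Let $u\in\Gm^n(\Qb)$ be arbitrary, let $d\geq1$ be an integer, and let $\eta\geq d$, $R\geq1$ and $0<\epsilon\leq1$. Then there is a set $E\subseteq\Gamma(R)$ with
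\begin{equation}\label{size}
\frac{\#E}{\#\Gamma(R)}\leq C\epsilon^{-C}\left(\frac{d^{\,n-1}\eta}{R}\right)^{c}
\end{equation}
such that, for every $z=\gamma u$ with $\gamma\in\Gamma(R)\setminus E$, and for all nonzero coprime $f,g\in\Qb[x_1,\dots,x_n]$ of degree at most $d$ with $h(f,g)\leq\eta$, we have $f(z)g(z)\neq0$ and
$$
\GG(f,g;z)\leq\epsilon\,d\,h(z).
$$
In particular, $\log\gcd(f(z),g(z))\leq\epsilon\,d\,h(z)$ if $f$ and $g$ do not both vanish at the origin.
\end{theorem}

The points of Theorem \ref{GW} correspond to $u=(1,\dots,1)$ and $\Gamma=(\mathcal O_{\kk,S}^\times)^n$, with $\#S\geq2$. The set $E$ does not depend on $f$ and $g$, so these may vary freely with $z$. No number field containing their coefficients is fixed. Since $u$ is arbitrary, $z$ need not be an $S$-unit point or close to one. Taking $\epsilon$ to be a negative power of $R$ gives a single exceptional set for all degrees and heights.

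\begin{corollary}\label{power}
Let $\Gamma$ be as in Theorem \ref{main}, of rank $r$, and let $0<\delta<1$. There are $c>0$ and a set $E\subset\Gamma$, with $\#(E\cap\Gamma(R))=\mathrm{O}(R^{r-c})$ for $R\geq1$, such that
$$
\GG(f,g;z)\leq d\,h(z)^{1-c}
$$
for all $z\in\Gamma\setminus E$, all $d\geq1$, and all nonzero coprime $f,g\in\Qb[x_1,\dots,x_n]$ of degree at most $d$ with $d^{\,n-1}(d+h(f,g))\leq h(z)^{1-\delta}$.
\end{corollary}

If also $d\leq h(z)^{c/2}$, the bound is at most $h(z)^{1-c/2}$, which is stronger than the inequality in Theorem \ref{GW} (i). The next result shows that the quantity $d^{n-1}\eta$ in \eqref{size} is the correct one. Once it exceeds a large constant multiple of $h(z)$, the trivial bound is attained, up to a constant factor, at every point $z$ of large height.

\begin{proposition}\label{sharp}
Let $z\in\Gm^n(\Qb)$ and let $d\geq1$ be an integer. There are coprime $f,g\in\Qb[x_1,\dots,x_n]$ of degree at most $d$, with $f(0)\neq0$ and $f(z)g(z)\neq0$, such that
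$$
h(f,g)\ll_n\frac{h(z)}{d^{\,n-1}}+\log2d,\qquad\log\gcd(f(z),g(z))\geq\frac{d\,h(z)}n-\log(2d+4).
$$
\end{proposition}

It is natural to ask whether the dichotomy of Theorem \ref{GW} survives when the degrees are unbounded. It does not, however slowly they grow, even if $\epsilon h(u)$ is replaced by $\epsilon d\,h(u)$.

\begin{example}\label{ex}
Let $p/q$ run through the convergents of $\sqrt2$, and let $\ell$ be a positive integer which grows with $q$ as fast as we please. Put
$$
u=(2^{\ell p},2^{\ell q}),\qquad f=x_1^q-1,\qquad g=x_2^p-1,\qquad d=p.
$$
Then $h(f,g)=0$ and $f(u)=g(u)=2^{\ell pq}-1$. Hence $\log\gcd(f(u),g(u))\geq d\,h(u)/3$ for large $q$. For each fixed nonzero $t\in\ZZ^2$, the ratio $h(u^t)/h(u)$ tends to $|t_1\sqrt2+t_2|/(1+\sqrt2)>0$. So alternative (ii) fails too.
\end{example}

\begin{remark}
For general $u$, a power of $\eta/R$ is the most that can be gained in \eqref{size}. Take $\Gamma=\langle(2,3)\rangle$, $d=1$, $\epsilon=1/4$ and $u=(1+Q,1+Q^2)$, where $Q$ is a large prime. The pair $x_1-\gamma_1$, $x_2-\gamma_2$ shows that every $\gamma\in\Gamma(\eta)$ is exceptional.

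For points of $\Gamma$ itself one may hope for more, namely that every exceptional point is close to a subgroup, of possibly growing degree as in Example \ref{ex}. We have not been able to prove this. Theorem \ref{main} bounds the size of the exceptional set without describing it, so for fixed degree it does not recover alternative (ii) of Theorem \ref{GW}. Nor do we determine the best exponents in \eqref{size}.
\end{remark}

We turn to linear recurrence sequences. For a polynomial $P$ of degree $d$, the sequence $m\mapsto P(a^m)$ has order up to $d+1$. Our first application allows this order to be almost as large as $\sqrt m$.

\begin{theorem}\label{order}
Let $a,b\geq2$ be multiplicatively independent integers and let $0<\delta<1$. There is $c>0$ such that all but $\mathrm{O}(N^{1-c})$ positive integers $m\leq N$ have the following property. If $d\geq1$ and $P,Q\in\ZZ[x]$ are nonzero, of degree at most $d$, with $P(0)\neq0$ and $d(d+h(P,Q))\leq m^{1-\delta}$, then
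$$
\log\gcd(P(a^m),Q(b^m))\leq d\,m^{1-c}.
$$
\end{theorem}

For instance, $P=Q=(x-1)\cdots(x-d)$ gives $\log\gcd\bigl(\binom{2^m-1}d,\binom{3^m-1}d\bigr)\leq d\,m^{1-c}$ for almost all $m$ and all $d\leq m^{1/2-\delta}$. The second application concerns a fixed pair of recurrences. Under the same hypotheses, \cite{GW} gives the bound $\mathrm{o}(m)$ for all $m$.

\begin{theorem}\label{recurrence}
Let $F(m)=\sum_ip_i(m)\alpha_i^m$ and $G(m)=\sum_jq_j(m)\beta_j^m$ be nonzero algebraic linear recurrence sequences whose roots generate a torsion-free group. Assume that they are coprime in the ring of recurrences with roots in this group, and that $\max_{i,j}\{|\alpha_i|_v,|\beta_j|_v\}\geq1$ at every place $v$. Then there is $c>0$, depending only on the group, such that
$$
\log\gcd(F(m),G(m))\leq m^{1-c}
$$
for all but $\mathrm{O}(N^{1-c})$ positive integers $m\leq N$.
\end{theorem}

As in \cite{CZ} and \cite{Levin}, we start from the fact that the ideal $(f,g)$ has small codimension among the polynomials of large degree. In place of the Subspace Theorem we prove Lemma \ref{subspace}, an inequality for moving linear subspaces whose constants do not depend on the dimension. Its proof is a gap principle, in the spirit of Mumford \cite{Mum}. Suppose that two nearby points are exceptional, each because of its own subspace. Then either the sum or the intersection of the two subspaces is more exceptional, or we can pass to polynomials of smaller degree. The use of sums and intersections is borrowed from Harder--Narasimhan theory (compare \cite{FW}). We also need a non-vanishing result, Lemma \ref{zero}, whose proof uses a chain of obstructing varieties as in the study of small points (compare \cite{AV}).

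Section \ref{prelim} collects facts about heights. Theorem \ref{main}, Corollary \ref{power} and Proposition \ref{sharp} are proved in Section \ref{proofs}, and the results on recurrences in Section \ref{rec}.

\section{Preliminaries}\label{prelim}

Fix $n\geq2$ and $\Gamma$ as in Theorem \ref{main}, and let $r\geq1$ be the rank of $\Gamma$. Unless stated otherwise, implied constants depend only on $n$ and $\Gamma$. The same holds for the positive constants $c$ and $C$, which may change from one occurrence to the next.

\subsection{Heights and finitely generated groups}
For a place $v$ of a number field $\kk$, let $|\cdot|_v$ extend one of the usual absolute values of $\QQ$. We write
$$
\int\phi(v)=\sum_v\frac{[\kk_v:\QQ_v]}{[\kk:\QQ]}\,\phi(v).
$$
This is unchanged when $\kk$ is enlarged, and we always take $\kk$ large enough to define the objects in question. Thus $\int\log|a|_v=0$ and $h(a)=\int\log^+|a|_v$ for $a\neq0$. Put $\chi_v=1$ if $v$ is archimedean and $\chi_v=0$ otherwise, so that $\int\chi_v=1$. We write $y^+=\max\{y,0\}$ for $y\in\RR$, and $|t|=\max_i|t_i|$ for $t\in\RR^n$.

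A set $I\subset\ZZ^n$ has \emph{width at most $D$} if it lies in a closed cube of side $D$ with edges parallel to the axes. In that case the product formula gives
\begin{equation}\label{width}
\int\log\max_{m\in I}|u^m|_v\leq D\,h(u).
\end{equation}

The height induces a norm on $\Gamma\otimes\RR$, as it does for any finitely generated subgroup of a torus. Hence $\#\Gamma(R)\asymp R^r$ for $R\geq1/2$.

\begin{lemma}\label{cover}
There is an integer $C_0\geq1$, depending only on $\Gamma$, with the following property. Let $Y\subset\Gamma$ be finite and let $\mu,\rho\geq1$. Suppose that for each $\gamma\in Y$ there is a nonzero $t\in\ZZ^n$ such that $h(\beta^t)\leq|t|\mu$ for all $\beta\in\Gamma(\rho)$ with $\beta\gamma\in Y$. Then
$$
\#Y\leq C_0\,(\mu/\rho)\,\#(Y\cdot\Gamma(\rho)).
$$
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be a basis of $\Gamma$ modulo torsion. By Zariski density, $t\mapsto(g_1^t,\dots,g_r^t)$ embeds $\ZZ^n$ in $\Gm^r(\Qb)$. So for each $t\neq0$ there is $j$ with $h(g_j^t)\gg|t|$. Each coset of $\langle g_j\rangle$ therefore contains $\mathrm{O}(\mu)$ elements $\beta$ with $h(\beta^t)\leq|t|\mu$, and $\mathrm{O}(\rho^{r-1})$ cosets meet $\Gamma(\rho)$. Hence $\#(Y\cap\gamma\Gamma(\rho))\ll\mu\rho^{r-1}$ for $\gamma\in Y$.

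Let $Y'\subseteq Y$ be maximal such that $h(\gamma/\gamma')>\rho$ for distinct $\gamma,\gamma'\in Y'$. Then $\#Y\ll\mu\rho^{r-1}\#Y'$. The sets $\gamma\Gamma(\rho/2)$, for $\gamma\in Y'$, are disjoint, so $\rho^r\#Y'\ll\#(Y\cdot\Gamma(\rho))$.
\end{proof}

\subsection{Linear spaces of polynomials}
For finite $I\subset\ZZ^n$, let $V_I$ be the $\Qb$-space of Laurent polynomials with exponents in $I$. On $V_I$ and its exterior powers, $\|\cdot\|_v$ is the Euclidean norm in the monomial basis if $v$ is archimedean, and the maximum norm otherwise. A subspace $W$ with basis $P_1,\dots,P_s$ has height
$$
\hgt(W)=\int\log\|P_1\wedge\dots\wedge P_s\|_v\geq0,
$$
and $\hgt(0)=0$. For $P\neq0$, $\hgt(P)$ is the height of the line spanned by $P$. We use the following known facts.

\begin{itemize}
\item $\hgt(W)\leq\sum_i\hgt(P_i)$, and $W$ has the same height as its annihilator \cite[Section 2.8]{BG}.
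\item The inequality of Schmidt and Struppeck--Vaaler \cite[Theorem 2.8.13]{BG}:
\begin{equation}\label{submod}
\hgt(W+W')+\hgt(W\cap W')\leq\hgt(W)+\hgt(W').
\end{equation}
In particular, $\hgt(W\cap V_J)\leq\hgt(W)$ for $J\subseteq I$.
\item The absolute Siegel lemma \cite[Lemme 4.7]{DP}: if $\dim W=s\geq1$, there is a nonzero $P\in W$ with
\begin{equation}\label{siegel}
\hgt(P)\leq\hgt(W)/s+\tfrac12\log s+1.
\end{equation}
\item Gelfond's inequality \cite[Lemma 1.6.11]{BG}: if a polynomial $Q$ divides a polynomial $P\neq0$, then $\hgt(Q)\leq\hgt(P)+\mathrm{O}(\deg P)$.
\end{itemize}

For $\gamma\in\Gamma$ put $P_\gamma(x)=P(\gamma x)$, and let $\hgt_\gamma(W)$ be the height of $\{P(\gamma^{-1}x):P\in W\}$. Thus $\hgt_\gamma(P_\gamma)=\hgt(P)$, and \eqref{submod} holds for $\hgt_\gamma$ as well. The next two lemmas give upper and lower bounds for the dependence of $\hgt_\gamma$ on $\gamma$.

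\begin{lemma}\label{twist}
Let $I$ have width at most $D$, let $\beta,\gamma\in\Gamma$, and put $\Phi=\hgt_{\beta\gamma}-\hgt_\gamma$. If $W\subseteq W'\subseteq V_I$, then
$$
|\Phi(W')-\Phi(W)|\leq\dim(W'/W)\,D\,h(\beta).
$$
In particular, $|\Phi(W)|\leq\min\{\dim W,\codim W\}\,D\,h(\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma=1$ and that $W'=W\oplus\Qb P$. Then $\hgt(W')-\hgt(W)=\int\log\operatorname{dist}_v(P,W)$. The substitution $x\mapsto\beta^{-1}x$ multiplies this distance by a factor between $\min_I|\beta^{-m}|_v$ and $\max_I|\beta^{-m}|_v$. Now apply \eqref{width} to $\beta^{\pm1}$. The last assertion holds because $\Phi(0)=\Phi(V_I)=0$.
\end{proof}

Given $W\subseteq V_I$ and $J\subseteq I$, let $\langle J\rangle$ be the image of $V_J$ in $V_I/W$. Its dimension is the codimension of $W\cap V_J$ in $V_J$. For $1\leq i\leq n$ and $y\in\RR$ put
$$
c_i(y)=\dim\bigl(\langle\{m\in I:m_i<y\}\rangle\cap\langle\{m\in I:m_i\geq y\}\rangle\bigr).
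$$
These are values of the connectivity function of matroid theory.

\begin{lemma}\label{conn}
For each $i$ there is $t\in\ZZ^n$ with $t_i=\int_\RR c_i(y)\,dy$ such that
$$
h(\beta^t)\leq\hgt_{\beta\gamma}(W)+\hgt_\gamma(W)\qquad\text{for all }\beta,\gamma\in\Gamma.
$$
\end{lemma}

\begin{proof}
Choose sets $B_-,B_+\subseteq I$ which index bases of $V_I/W$, selecting monomials greedily in order of increasing, respectively decreasing, $m_i$. Then $B_-\cap\{m_i<y\}$ indexes a basis of the first space in the definition of $c_i(y)$, and $B_+\cap\{m_i\geq y\}$ indexes a basis of the second. These two spaces span $V_I/W$, so
$$
c_i(y)=\#(B_+\cap\{m_i\geq y\})-\#(B_-\cap\{m_i\geq y\}).
$$
Hence $t=\sum_{m\in B_+}m-\sum_{m\in B_-}m$ has the required $i$-th coordinate. The Pl\"ucker coordinates of $W$ indexed by $I\setminus B_+$ and $I\setminus B_-$ are nonzero. If $a$ is their ratio, then the same ratio for $\{P(\gamma^{-1}x):P\in W\}$ is $a\gamma^t$. Thus $h(a\gamma^t)\leq\hgt_\gamma(W)$ and $h(a\beta^t\gamma^t)\leq\hgt_{\beta\gamma}(W)$, and the inequality follows.
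\end{proof}

Now fix $u\in\Gm^n(\Qb)$. Let $e_v(W)$ be the supremum of $|P(u)|_v/\|P\|_v$ over the nonzero $P$ in the $\kk_v$-span of $W$, with $e_v(0)=0$. Subspaces defined over $\kk_v$ have orthonormal bases, and these remain orthonormal over finite extensions. So $e_v(W)$ is unchanged when $\kk$ is enlarged.

\begin{lemma}\label{cramer}
\begin{enumerate}
\item[(i)] Let $P_1,\dots,P_s$ be a basis of $W\neq0$ over $\kk_v$, and let $A_i\geq\|P_i\|_v$. Then
$$
e_v(W)\leq\Theta_v\max_i\frac{|P_i(u)|_v}{A_i},\qquad\Theta_v=\frac{s^{\chi_v}A_1\cdots A_s}{\|P_1\wedge\dots\wedge P_s\|_v}\geq1.
$$
\item[(ii)] For nonzero $W,W'\subseteq V_I$ we have $e_v(W+W')\leq\Theta_v\max\{e_v(W),e_v(W')\}$, where $\Theta_v\geq1$ and $\int\log\Theta_v\leq\hgt(W)+\hgt(W')+\log\#I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P=\sum a_iP_i$, then Cramer's rule and Hadamard's inequality give
$$
|a_i|_v\,\|P_1\wedge\dots\wedge P_s\|_v\leq\|P\|_v\prod_{j\neq i}A_j.
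$$
This proves (i). For (ii), take a basis of $W\cap W'$ and extend it to bases of $W$ and of $W'$. Let $\omega_0$ be the exterior product of the first basis, and let $\omega,\omega'$ be the exterior products of the vectors added. The number
$$
\frac{\|\omega_0\wedge\omega\|_v\,\|\omega_0\wedge\omega'\|_v}{\|\omega_0\|_v\,\|\omega_0\wedge\omega\wedge\omega'\|_v}
$$
does not depend on these choices. Computing it with bases over $\kk$, we see that the integral of its logarithm is at most $\hgt(W)+\hgt(W')$. Computing it with orthonormal bases over $\kk_v$, and applying (i) to their union with all $A_i=1$, we obtain (ii).
\end{proof}

\subsection{Subvarieties of small height}
Let $Z\subset\Gm^n$ be an irreducible subvariety over $\Qb$. We write $\deg Z$ for the degree of its closure in $\PP^n$. Its essential minimum $\ess(Z)$ is the infimum of the $\theta$ for which the points of height at most $\theta$ are Zariski dense in $Z$.

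We use three known results about an irreducible $X\subseteq\PP^n$ and its projective height $h_\PP(X)\geq0$. First, if a form $f$ of degree at most $d$ does not vanish on $X$, then every component $X'$ of $X\cap\{f=0\}$ satisfies
$$
\deg X'\leq d\deg X,\qquad h_\PP(X')\leq d\,h_\PP(X)+(\hgt(f)+\mathrm{O}(d))\deg X.
$$
This is the arithmetic B\'ezout inequality \cite{Ph}. Second, if $X$ is the closure of $Z$, then $\ess(Z)\ll h_\PP(X)/\deg X$, by Zhang's theorem on successive minima \cite[Theorem 5.2]{Zh}. Third, the Hilbert function of $X$ in degree $D$ is at most $\binom{D+\dim X}{\dim X}\deg X$, by Chardin \cite{Ch}.

\begin{lemma}\label{var}
Let $Z\subset\Gm^n$ be irreducible of codimension $k\geq1$.
\begin{enumerate}
\item[(i)] Suppose that $Z$ is a component of the common zero set of a family of polynomials $f$ with $\deg f\leq d$ and $\hgt(f)\leq\eta$, where $\eta\geq d$. Then $\deg Z\leq d^k$ and $\ess(Z)\ll d^{k-1}\eta/\deg Z$.
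\item[(ii)] Put $d_0=(\deg Z)^{1/k}$. Some nonzero polynomial $P$ vanishing on $Z$ has $\deg P\ll d_0$ and $\hgt(P)\ll d_0(\ess(Z)+1)$.
\item[(iii)] There is a nonzero $t\in\ZZ^n$ such that $h(\beta^t)\ll|t|(\ess(Z)+\ess(\beta Z)+1)$ for all $\beta\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start with $X_0=\PP^n$. If $X_i\supset Z$ is irreducible of codimension $i<k$, then some member of the family does not vanish on it. Let $X_{i+1}$ be a component, containing $Z$, of the resulting intersection. By induction $\deg X_i\leq d^i$ and $h_\PP(X_i)\ll d^{i-1}\eta$. Finally, $X_k$ is the closure of $Z$.

(ii) Take $D=\lceil2nd_0\rceil$ and $N=\binom{D+n}n$. We have $N\geq(D/n)^k\binom{D+n-k}{n-k}$. So the polynomials of degree at most $D$ which vanish on $Z$ form a subspace $W$ of codimension at most $N/2$. Its annihilator has a basis of evaluations at points of $Z$ of height at most $\ess(Z)+1$. Hence $\hgt(W)\ll ND(\ess(Z)+1)$, and we apply \eqref{siegel}. This argument is valid in a torus of any dimension between $1$ and $n$.

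(iii) Project $Z$ to a minimal set of coordinates which are algebraically dependent on $Z$. The closure of the image is a hypersurface $Q=0$, with $Q$ irreducible, and its essential minimum is at most $\ess(Z)$. By (ii) and Gelfond's inequality, $\hgt(Q)\ll(\ess(Z)+1)\deg Q$. In the same way, $\hgt(Q(\beta^{-1}x))\ll(\ess(\beta Z)+1)\deg Q$. No variable divides $Q$, so two of its exponent vectors have a difference $t$ with $|t|\geq(\deg Q)/n$. The ratio of the corresponding coefficients shows that $h(\beta^t)\leq\hgt(Q)+\hgt(Q(\beta^{-1}x))$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\subsection{Reduction to two key theorems}
We first work in a small neighborhood of one point. Let $d\geq1$ be an integer, let $\eta\geq d$, and let $L$ be an integer which is sufficiently large in terms of $n$. Put
$$
\mu=(n+1)L\eta/d,\qquad d_*=4nL^8d,\qquad H_*=L^{18(n+1)}d_*^{\,n}\rho,
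$$
where $\rho\geq\mu$ is a further parameter. Call $u\in\Gm^n(\Qb)$ \emph{admissible} if $h(u)\geq H_*$ and no nonzero polynomial $P$ with $\deg P\leq d_*$ and $\hgt(P)\leq3d_*\rho$ vanishes at $u$.

Call a nonzero polynomial $f$ \emph{slow} if $\deg f\leq d$ and $\hgt(f)\leq(n+1)\eta$. The polynomials in Theorem \ref{main} are slow. If $f$ is slow and $\gamma\in\Gamma(\rho)$, then $\hgt(f_\gamma)\leq2d\rho$ by Lemma \ref{twist}. Hence $f(\gamma u)\neq0$ for admissible $u$.

Fix an admissible $u$ and put $H=h(u)$. For a Laurent polynomial $P$ with $P(u)\neq0$, define
$$
p_v(P)=\log\frac{\|P\|_v\max_{m\in\supp P}|u^m|_v}{|P(u)|_v},\qquad w_v=\sum_{i=1}^n\bigl|\log|u_i|_v\bigr|.
$$
Note that $\int w_v=2H$. In the next two theorems, \emph{almost every} means all but $\mathrm{O}(L^C(\mu/\rho)^c\rho^r)$. The first uses coprimality. At the places where $w_v=0$, it bounds the whole contribution to the greatest common divisor.

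\begin{theorem}\label{keyA}
For almost every $\gamma\in\Gamma(\rho)$, all coprime slow polynomials $f,g$ satisfy
$$
\int\bigl(\min\{p_v(f_\gamma),p_v(g_\gamma)\}-Ld\,w_v\bigr)^+\ll L^{-1/4}dH.
$$
\end{theorem}

The second concerns a single polynomial and bounds what remains.

\begin{theorem}\label{keyB}
For almost every $\gamma\in\Gamma(\rho)$, all slow polynomials $f$ satisfy
$$
\int\min\{p_v(f_\gamma)^+,\,2Ld\,w_v\}\ll L^{-1}dH.
$$
\end{theorem}

We deduce the main theorem from these statements and from Lemma \ref{zero} below.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $u$ is admissible. Let $\gamma\in\Gamma(\rho)$ satisfy the conclusions of both key theorems, let $z=\gamma u$, and let $f,g$ be as in Theorem \ref{main}. Put
$$
y_v=\log M_v(u)-\log\max\left\{\frac{|f_\gamma(u)|_v}{\|f_\gamma\|_v},\frac{|g_\gamma(u)|_v}{\|g_\gamma\|_v}\right\}.
$$
We have $\log M_v(z)\leq\log M_v(u)+d\sum_i\log^+|\gamma_i|_v$. By considering one nonzero coefficient, we also have $\int\log^+(1/\|f_\gamma\|_v)\leq\eta+d\rho$, and likewise for $g$. Therefore
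$$
\GG(f,g;z)\leq\int y_v^++\mathrm{O}(d\rho).
$$
The maximum $M_v(u)$ is attained by a monomial of $f$ or of $g$, so $y_v\leq\max\{p_v(f_\gamma),p_v(g_\gamma)\}$. For two monomials of degree at most $d$, the values of $\log|u^m|_v$ differ by at most $dw_v$. So $y_v\leq\min\{p_v(f_\gamma),p_v(g_\gamma)\}+dw_v$ as well. Now write
$$
y_v^+=\min\{y_v^+,2Ld\,w_v\}+(y_v-2Ld\,w_v)^+.
$$
Theorem \ref{keyB}, applied to $f$ and to $g$, bounds the integral of the first term, and Theorem \ref{keyA} bounds that of the second. Since $\rho\leq H/L$ and $h(z)\geq H-\rho\geq H/2$, we obtain $\GG(f,g;z)\ll L^{-1/4}d\,h(z)$. We can thus fix $L\ll\epsilon^{-4}$ so that the conclusion of Theorem \ref{main} holds at $z$.

Now let $u$ be arbitrary. Put $\Delta=d^{n-1}\eta/R$; we may assume that $\Delta\leq1$. Take $\rho=\Delta^{-1/2}\mu$, so that $H_*\ll L^C\Delta^{1/2}R$. If $H_*>R$, then \eqref{size} holds with $E=\Gamma(R)$, for suitable constants. So assume that $H_*\leq R$; in particular $\rho\leq R$.

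Let $E_0$ be the set of $\gamma\in\Gamma(R)$ for which $\gamma u$ is not admissible. The $\gamma$ with $h(\gamma u)<H_*$ lie in a single translate of $\Gamma(2H_*)$. The other elements of $E_0$ are counted by Lemma \ref{zero}, with $(d_*,3d_*\rho)$ in place of $(d,\eta)$. Hence $\#E_0\ll(H_*/R)^cR^r$.

A maximal $\rho$-separated subset of $\Gamma(R)\setminus E_0$ gives a covering of that set by $\mathrm{O}((R/\rho)^r)$ sets $\gamma_0\Gamma(\rho)$ with $\gamma_0u$ admissible. By the first part, the conclusion fails for $\mathrm{O}(L^C\Delta^c\rho^r)$ elements of each. In all, it fails for $\mathrm{O}(L^C\Delta^cR^r)$ elements of $\Gamma(R)$, which is \eqref{size}.
\end{proof}

\subsection{Two lemmas for targets of unbounded degree}
The first lemma says that, for most $\gamma$, the point $\gamma u$ satisfies no equation much smaller than the one supplied by Siegel's lemma.

\begin{lemma}\label{zero}
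Let $u\in\Gm^n(\Qb)$, $1\leq d\leq\eta$ and $R\geq1$. The number of $\gamma\in\Gamma(R)$ for which $\gamma u$ is a zero of a nonzero polynomial $f$ with $\deg f\leq d$ and $\hgt(f)\leq\eta$ is $\mathrm{O}((d^{n-1}\eta/R)^cR^r)$.
\end{lemma}

\begin{proof}
We may assume that $d$ and $\eta$ are powers of $2$. A \emph{type} of $z=\gamma u$ is a pair $(d',\eta')$ of powers of $2$, with $1\leq d'\leq\min\{d,\eta'\}$, such that $z$ is a zero of a nonzero polynomial of degree at most $d'$ and height at most $\eta'$. To each point being counted, assign a type which minimizes $d'^{\,n-3/2}\eta'$. Then
$$
d'=2^{-i}d,\qquad d'^{\,n-3/2}\eta'=2^{-j/2}d^{n-3/2}\eta
$$
for integers $i,j\geq0$ which determine the type, and $d'^{\,n-1}\eta'=2^{-(i+j)/2}d^{n-1}\eta$. The sum $\sum_{i,j}2^{-c(i+j)/2}$ converges. It is therefore enough to prove the bound for the set $Y$ of those $\gamma\in\Gamma(R)$ for which $(d,\eta)$ itself is a minimizing type.

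Let $z\in Yu$ and $\theta\geq1$. Let $N(z,\theta)\subset\Gm^n$ be the common zero set of all the polynomials of degree at most $d$ and height at most $\theta\eta$ which vanish at $z$. Let $k(z,\theta)\in\{1,\dots,n\}$ be its codimension at $z$. This is nondecreasing in $\theta$. We claim that every component $Z$ of $N(z,\theta)$ through $z$, of codimension $k\leq n-1$, satisfies
\begin{equation}\label{essbound}
\ess(Z)\ll\theta^{2n}\eta/d.
\end{equation}
Put $d_0=(\deg Z)^{1/k}$. By Lemma \ref{var} (i), $d_0\leq d$ and
$$
\ess(Z)+1\ll\theta\,(\eta/d)\,(d/d_0)^k.
$$
By Lemma \ref{var} (ii), $z$ is a zero of a polynomial of degree $\mathrm{O}(d_0)$ and height $\mathrm{O}(\theta\eta(d/d_0)^{k-1})$. Either $d\ll d_0$, or this polynomial gives a type of $z$, and then minimality implies $(d/d_0)^{n-k-1/2}\ll\theta$. In both cases $d/d_0\ll\theta^2$, and \eqref{essbound} follows.

Put $\Delta=d^{n-1}\eta/R$. Define $\theta_j=B^{(2n+1)^j}$ for $0\leq j\leq n-1$, with $B$ chosen so that $\theta_{n-1}=\Delta^{-1/2}$. If $B<2$ the lemma is trivial, so assume that $B\geq2$.

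If $k(z,\theta_{n-1})=n$, then Lemma \ref{var} (i) gives $h(z)\ll d^{n-1}\theta_{n-1}\eta=\Delta^{1/2}R$. This accounts for $\mathrm{O}(\Delta^{1/2}R^r)$ elements of $Y$. Every other element lies in one of the sets
$$
Y_{j,k}=\{\gamma\in Y:k(\gamma u,\theta_j)=k(\gamma u,\theta_{j+1})=k\},\qquad0\leq j\leq n-2,\quad1\leq k\leq n-1.
$$

Let $\gamma\in Y_{j,k}$ and $z=\gamma u$. Choose a component $Z$ of $N(z,\theta_{j+1})$ through $z$ of codimension $k$, and let $t$ be given by Lemma \ref{var} (iii). Put $\rho'=\theta_{j+1}\eta/(2d)$, so that $1\leq\rho'\leq R$. Suppose that $\beta\in\Gamma(\rho')$ and $\beta\gamma\in Y_{j,k}$. If $f$ is one of the polynomials defining $N(\beta z,\theta_j)$, then $f_\beta(z)=0$ and
$$
\hgt(f_\beta)\leq\theta_j\eta+d\rho'\leq\theta_{j+1}\eta.
$$
So $f_\beta$ vanishes on $Z$. Thus $\beta Z\subseteq N(\beta z,\theta_j)$. Since $k(\beta z,\theta_j)=k$, the variety $\beta Z$ is a component of this set through $\beta z$. By \eqref{essbound}, $\ess(\beta Z)\ll\theta_j^{2n}\eta/d$. This applies also to $\beta=1$, and therefore $h(\beta^t)\ll|t|\theta_j^{2n}\eta/d$.

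Lemma \ref{cover} now gives $\#Y_{j,k}\ll\theta_j^{2n}\theta_{j+1}^{-1}\#\Gamma(2R)\ll B^{-1}R^r$. Since $B^{-1}$ is a fixed positive power of $\Delta$, the lemma follows.
\end{proof}

The second lemma is our substitute for the Subspace Theorem. Let $u\in\Gm^n(\Qb)$ and $H=h(u)$. Let $I_0\subset\ZZ^n$ be nonempty, of width at most $D_0$, where $D_0\geq1$. Let $T_v\in[0,\infty]$ be given for the places $v$ of some number field. For $W\subseteq V_{I_0}$ put
$$
\ell_v(W)=\log\frac{\min_{m\in I_0}|u^m|_v}{e_v(W)},\qquad\lambda(W)=\int\min\{\ell_v(W)^+,T_v\}.
$$
Thus $\lambda(W)$ is a truncated logarithmic greatest common divisor of the values $P(u)$, for $P\in W$. It can only increase when $W$ is replaced by a subspace. Put
$$
U=\min\Bigl\{D_0H,\int T_v\Bigr\},\qquad\nu=\frac1{9(n+1)}.
$$

\begin{lemma}\label{subspace}
Let $0<\kappa\leq1$, $0<\xi_0\leq1/4$ and $1\leq\mu\leq\rho$. Assume that $H\geq\kappa^{-2}D_0^n\rho$, and that $P(u)\neq0$ for every nonzero $P\in V_{I_0}$ with $\hgt(P)\leq(n+4)D_0\rho$. Then for all but $\mathrm{O}(\kappa^{-C}(\mu/\rho)^c\rho^r)$ elements $\gamma\in\Gamma(\rho)$ the following holds. Every subspace $W\subseteq V_{I_0}$ with
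$$
\codim W\leq\xi_0\,\#I_0,\qquad\hgt_\gamma(W)\leq\xi_0\,\#I_0\cdot D_0\mu
$$
satisfies $\lambda(W)\ll\kappa^{-\nu}\xi_0^{3/4}U+\kappa D_0H$.
\end{lemma}

\begin{proof}
\emph{Step 1: constants.} Fix an integer $b_1>n+2^n$ with
\begin{equation}\label{b1}
\frac{1+2^n/b_1}{1-(n+2^n)/b_1}\leq(3/2)^\nu.
\end{equation}
Put $b_2=30C_0b_1^2$, with $C_0$ as in Lemma \ref{cover}. By strict concavity, we can fix a large multiple $b_3$ of $b_2$ and a number $1<q\leq6/5$ such that
\begin{equation}\label{concave}
q\bigl((1-\sigma)^\theta+(1+\sigma+1/b_3)^\theta\bigr)\leq2\qquad\text{for }\theta\in\{3/4,1/n\},\quad1/b_2\leq\sigma\leq1.
\end{equation}
Put $b_4=b_3(b_2+2)$. These constants depend only on $n$ and $\Gamma$. Finally, put
$$
j_0=\lceil\log(1/\kappa)/\log q\rceil,\qquad\EE=(n+7)(2D_0)^nD_0\rho.
$$
Note that $\#I_0\leq(2D_0)^n$ and $\EE\ll\kappa^2D_0H$.

\smallskip
\emph{Step 2: a tree of states.} A \emph{state} is a quadruple $\st=(I,D,\xi,j)$, where $I\subseteq I_0$ is nonempty of width at most $D\leq D_0$, $0<\xi\leq1/2$ and $0\leq j\leq j_0$. It is \emph{terminal} if $D\leq\kappa D_0$, or $\xi>1/4$, or $j=j_0$. The root is $\st_0=(I_0,D_0,\xi_0,0)$. A nonterminal state has children of two kinds.

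(a) Fix a cube of side $D$ containing $I$. For each $i$, divide the middle third of its $i$-th side into $b_1$ half-open intervals of equal length. Choose one of them, $\Sigma_i$, such that at most $\#I/b_1$ points of $I$ have $m_i\in\Sigma_i$. Deleting these points, for all $i$, leaves $2^n$ pieces of width at most $2D/3$. For each piece $I'$ with $\#I'\geq\#I/b_1$ there is a child
$$
(I',\,2D/3,\,(3/2)^\nu\xi,\,j+1).
$$
These pieces together contain at least $(1-(n+2^n)/b_1)\#I$ points.

(b) For each multiple $\sigma$ of $1/b_3$ with $1/b_2\leq\sigma\leq1-1/b_3$ there are two children
$$
\st_\sigma^-=(I,D,(1-\sigma)\xi,j+1),\qquad\st_\sigma^+=(I,D,(1+\sigma+1/b_3)\xi,j+1).
$$

A state has at most $b_5=2^n+2b_3$ children. Define
$$
\Psi(\st)=16U\Bigl(\frac D{\kappa D_0}\Bigr)^\nu\xi^{3/4}+4\kappa q^jDH\xi^{1/n}+4\kappa D_0H+(j_0+1-j)\EE.
$$
Since $q\leq(3/2)^{1-\nu}$, we have $\Psi(\st')\leq\Psi(\st)$ for each child $\st'$ of kind (a). By \eqref{concave},
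\begin{equation}\label{psi}
\Psi(\st_\sigma^-)+\Psi(\st_\sigma^+)\leq2\Psi(\st)-2\EE.
\end{equation}

For $1\leq\mu'\leq\rho$, let $X(\st,\mu')$ be the set of $\gamma\in\Gamma(\rho+\mu')$ which have a \emph{witness}. By this we mean a subspace $W\subseteq V_I$ such that, with $a=\xi\,\#I$,
$$
\dim(V_I/W)\leq a,\qquad\hgt_\gamma(W)\leq aD\mu',\qquad\lambda(W)>\Psi(\st).
$$
By Lemma \ref{twist}, a witness satisfies
\begin{equation}\label{untwisted}
\hgt(W)\leq3aD\rho.
\end{equation}
Since $(j_0+1)\kappa\ll1$, we have $\Psi(\st_0)\ll\kappa^{-\nu}\xi_0^{3/4}U+\kappa D_0H$. So it suffices to bound $\#X(\st_0,\mu)$.

\smallskip
\emph{Step 3: $X(\st,\mu')$ is empty if $\st$ is terminal.} Suppose that $W$ is a witness. Divide a cube of side $D$ containing $I$ into $\lfloor(2\xi)^{-1/n}\rfloor^n$ equal cubes. One of them contains a set $J\subseteq I$ with $\#J\geq2a$, of width at most $4D\xi^{1/n}$. The space $W\cap V_J$ has dimension at least $a>0$ and height at most $3aD\rho$. By \eqref{siegel}, it contains a nonzero $P$ with $\hgt(P)\leq(n+4)D_0\rho$. By hypothesis, $P(u)\neq0$.

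We have $\ell_v(W)\leq p_v(P)$ and $p_v(P)\geq-\chi_v\log\#I_0$. The product formula and \eqref{width} give
$$
\lambda(W)\leq\int p_v(P)+\log\#I_0\leq4DH\xi^{1/n}+\EE.
$$
The right-hand side is at most $\Psi(\st)$ if $D\leq\kappa D_0$ or $j=j_0$. In the remaining case $D>\kappa D_0$ and $\xi>1/4$. Since also $\lambda(W)\leq\int T_v$, we then have $\lambda(W)\leq4U+\EE\leq\Psi(\st)$. Each case contradicts $\lambda(W)>\Psi(\st)$.

\smallskip
\emph{Step 4: the gap principle.} Let $\st$ be nonterminal and let $b_4\mu'\leq\rho$. We claim that
\begin{equation}\label{recursion}
\#X(\st,\mu')\leq\tfrac12\#X(\st,b_4\mu')+\sum_{\st'}\#X(\st',b_4\mu'),
\end{equation}
where $\st'$ runs over the children of $\st$. Let $Y$ be the set of elements of $X(\st,\mu')$ which lie in none of the sets $X(\st',b_4\mu')$. Fix $\gamma\in Y$ and a witness $W$. We use the notation of Lemma \ref{conn} for $W\subseteq V_I$.

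Suppose that for every $i$ there is $y_i\in\Sigma_i$ with $c_i(y_i)\leq a/b_1$. Cut $I$ successively according to whether $m_i<y_i$ or $m_i\geq y_i$. When the $i$-th cut splits a set $J$ into $J_-$ and $J_+$, we have
$$
\dim\langle J_-\rangle+\dim\langle J_+\rangle\leq\dim\langle J\rangle+c_i(y_i).
$$
There are fewer than $2^n$ splittings, and the pieces $I'$ of (a) lie in distinct parts. Hence $\sum_{I'}\dim\langle I'\rangle\leq(1+2^n/b_1)a$. By \eqref{b1}, some child $\st'$ of kind (a) has $\dim\langle I'\rangle\leq(3/2)^\nu\xi\,\#I'$. Moreover $\hgt_\gamma(W\cap V_{I'})\leq aD\mu'$, while $\#I'\geq\#I/b_1$ and $b_4\geq3b_1/2$. So $W\cap V_{I'}$ is a witness for $\gamma\in X(\st',b_4\mu')$, contrary to $\gamma\in Y$.

Therefore $c_i>a/b_1$ throughout $\Sigma_i$, for some $i$. The vector $t$ given by Lemma \ref{conn} then satisfies
\begin{equation}\label{long}
|t|\geq\frac{aD}{3b_1^2}>0.
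\end{equation}

Now let $\beta\in\Gamma(b_2\mu')$ with $\beta\gamma\in Y$, and let $W'$ be a witness for $\beta\gamma$. Let $a'$ be the codimension of $W+W'$ in $V_I$. Suppose that $a'\leq(1-1/b_2)a$. Choose $\sigma$ as in (b) with
$$
(1-\sigma-1/b_3)a\leq a'\leq(1-\sigma)a.
$$
The codimension of $W\cap W'$ is at most $2a-a'\leq(1+\sigma+1/b_3)a$. By Lemma \ref{twist}, $\hgt_\gamma(W')\leq(b_2+1)aD\mu'$. By \eqref{submod}, both $\hgt_\gamma(W+W')$ and $\hgt_\gamma(W\cap W')$ are therefore at most
$$
(b_2+2)aD\mu'\leq(1-\sigma)aD\,b_4\mu'.
$$
At each place we have
\begin{align*}
\ell_v(W\cap W')&\geq\max\{\ell_v(W),\ell_v(W')\},\\
\ell_v(W+W')&\geq\min\{\ell_v(W),\ell_v(W')\}-\log\Theta_v,
\end{align*}
with $\Theta_v$ as in Lemma \ref{cramer} (ii). By \eqref{untwisted}, $\int\log\Theta_v\leq\EE$. The function $y\mapsto\min\{y^+,T_v\}$ is nondecreasing and $1$-Lipschitz. Using \eqref{psi}, we obtain
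$$
\lambda(W+W')+\lambda(W\cap W')\geq\lambda(W)+\lambda(W')-\EE>\Psi(\st_\sigma^-)+\Psi(\st_\sigma^+).
$$
So $W+W'$ is a witness for $\gamma\in X(\st_\sigma^-,b_4\mu')$, or $W\cap W'$ is a witness for $\gamma\in X(\st_\sigma^+,b_4\mu')$. This again contradicts $\gamma\in Y$.

Hence $a'>(1-1/b_2)a$, so $W$ and $W'$ both have codimension less than $a/b_2$ in $W+W'$. Put $\Phi=\hgt_{\beta\gamma}-\hgt_\gamma$. Two applications of Lemma \ref{twist} give
$$
\Phi(W)\leq\Phi(W')+2aD\mu'\leq3aD\mu'.
$$
By Lemma \ref{conn} and \eqref{long},
$$
h(\beta^t)\leq\Phi(W)+2\hgt_\gamma(W)\leq5aD\mu'\leq15b_1^2|t|\mu'.
$$
The vector $t$ does not depend on $\beta$. Lemma \ref{cover} and the choice of $b_2$ therefore give $\#Y\leq\frac12\#(Y\cdot\Gamma(b_2\mu'))$. By Lemma \ref{twist}, $Y\cdot\Gamma(b_2\mu')\subseteq X(\st,b_4\mu')$, with the same witnesses. This proves \eqref{recursion}.

\smallskip
\emph{Step 5: conclusion.} Let $i_0$ be the largest integer with $b_4^{i_0}\mu\leq\rho$. For $0\leq i\leq i_0$ and every state $\st=(I,D,\xi,j)$, we have
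$$
\#X(\st,b_4^i\mu)\leq(4b_5)^{j_0-j}(3/4)^{i_0-i}\,\#\Gamma(2\rho).
$$
This is trivial for $i=i_0$, and holds for terminal states by Step 3. It follows in general from \eqref{recursion}, by descending induction on $i$. Taking $\st=\st_0$ and $i=0$ gives $\#X(\st_0,\mu)\ll\kappa^{-C}(\mu/\rho)^c\rho^r$.
\end{proof}

\subsection{Proofs of Theorems \ref{keyA} and \ref{keyB}}
Let $u$ be admissible. We shall apply Lemma \ref{subspace} with $D_0\leq4L^8d$ and $\kappa\geq L^{-9(n+1)}$. An element of $V_{I_0}$ is then a Laurent monomial times a polynomial of degree at most $d_*$, and $(n+4)D_0\leq3d_*$. So both hypotheses of that lemma on $u$ are satisfied.

\begin{proof}[Proof of Theorem \ref{keyA}]
Apply Lemma \ref{subspace} with
$$
D_0=Ld,\qquad I_0=\{0,\dots,D_0\}^n,\qquad T_v=\infty,\qquad\kappa=L^{-2},\qquad\xi_0=n^2L^{-2},
$$
and let $\gamma$ lie outside its exceptional set. Let $W$ be spanned by the polynomial multiples of $f_\gamma$ and of $g_\gamma$ which lie in $V_{I_0}$.

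Put $a_i=\deg_{x_i}f/(D_0+1)$ and $a_i'=\deg_{x_i}g/(D_0+1)$. These numbers are at most $1/L$. The common multiples of $f_\gamma$ and $g_\gamma$ are the multiples of their product, so
$$
\frac{\codim W}{\#I_0}=1-\prod_i(1-a_i)-\prod_i(1-a_i')+\prod_i(1-a_i-a_i')\leq\sum_{i\neq j}a_ia_j'\leq\xi_0.
$$
The first inequality follows by integrating $\partial_s\partial_{s'}\prod_i(1-sa_i-s'a_i')$ over $[0,1]^2$. The space $W$ has a basis of polynomials $x^mf_\gamma$ and $x^mg_\gamma$. Hence $\hgt_\gamma(W)\leq(n+1)\eta\,\#I_0\leq\xi_0\,\#I_0\cdot D_0\mu$, and Lemma \ref{subspace} gives
$$
\lambda(W)\ll(L^{2\nu-3/2}+L^{-2})LdH\ll L^{-1/4}dH.
$$

Apply Lemma \ref{cramer} (i) to the same basis, with $A_i=\|P_i\|_v$. On $I_0$, the values of $\log|u^m|_v$ vary by at most $D_0w_v$. Therefore
$$
\ell_v(W)\geq\min\{p_v(f_\gamma),p_v(g_\gamma)\}-Ld\,w_v-\log\Theta_v,
$$
where $\Theta_v\geq1$ and $\int\log\Theta_v\leq2d\rho\,\#I_0+\log\#I_0\ll dH/L$. Taking positive parts and integrating proves the theorem.
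\end{proof}

For Theorem \ref{keyB} we use a thin slab of exponents, on which $|u^m|_v$ is nearly constant.

\begin{proof}[Proof of Theorem \ref{keyB}]
Put $D'=L^8d$ and $\tau=d/L$. Choose a set $\Omega\subset\RR^n$ of $\mathrm{O}(L^{9n})$ vectors such that every vector of $\ell^1$-norm $1$ is within $\ell^1$-distance $L^{-9}$ of one of them. Using the vectors $(\log|u_i|_v/w_v)_i$, partition the places with $w_v\neq0$ into corresponding sets $S_\omega$, for $\omega\in\Omega$. Then
\begin{equation}\label{direction}
\bigl|\log|u^m|_v-(m\cdot\omega)w_v\bigr|\leq2\tau w_v\qquad\text{for }v\in S_\omega,\quad|m|\leq2D'.
\end{equation}

Fix $\omega$ and put
$$
B(y)=\{m\in\ZZ^n:|m|\leq y,\ -2Ld\leq m\cdot\omega\leq\tau\}.
$$
Among the $L^8$ numbers $D'+d,D'+2d,\dots,2D'$, choose $y$ such that $\#(B(y)\setminus B(y-d))\leq L^{-8}\#B(2D')$. Let
$$
I_0=\{m\in\ZZ^n:|m|\leq y,\ |m\cdot\omega|\leq\tau\}\subseteq B(y).
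$$
Divide $[-2D',2D']^n$ into $4^n$ cubes of side $D'$, and $[-2Ld,\tau]$ into $2L^2+1$ intervals of length $\tau$. This partitions $B(2D')$ into cells, and the difference of two points of one cell lies in $I_0$. Hence, with $\xi_0=4^n(2L^2+1)L^{-8}\leq1/4$,
\begin{equation}\label{slab}
\#B(2D')\leq L^8\xi_0\,\#I_0,\qquad\#(B(y)\setminus B(y-d))\leq\xi_0\,\#I_0.
\end{equation}

Apply Lemma \ref{subspace} with these $I_0$ and $\xi_0$, with $D_0=4D'$ and $\kappa=L^{-9(n+1)}$, and with $T_v=2Ld\,w_v$ on $S_\omega$ and $T_v=0$ elsewhere. None of these data depends on $f$ or $\gamma$. Let $\gamma$ lie outside the exceptional sets for all $\omega\in\Omega$; this holds for almost every $\gamma$.

Order $\ZZ^n$ by the value of $m\cdot\omega$, breaking ties lexicographically, and let $m^*$ be the largest exponent of $f$. For $m\in B(y-d)$, every exponent $m'$ of $x^{m-m^*}f_\gamma$ satisfies $|m'|\leq y$ and $m'\cdot\omega\leq\tau$. Let $P_m\in V_{B(y)}$ be obtained from $x^{m-m^*}f_\gamma$ by deleting the terms with $m'\cdot\omega<-2Ld$. The largest exponent of $P_m$ is $m$, so the $P_m$ are linearly independent. Let $W^+$ be their span and put $W=W^+\cap V_{I_0}$.

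Deleting terms does not increase the height, so $\hgt_\gamma(P_m)\leq(n+1)\eta$. By \eqref{slab}, the codimension of $W$ in $V_{I_0}$ is at most $\xi_0\,\#I_0$, and
$$
\hgt_\gamma(W)\leq\hgt_\gamma(W^+)\leq(n+1)\eta\,\#B(2D')\leq\xi_0\,\#I_0\cdot D_0\mu.
$$
Since $\kappa^{-\nu}=L$ and $\xi_0\ll L^{-6}$, Lemma \ref{subspace} gives
\begin{equation}\label{upper}
\lambda(W)\ll L^{-5/2}d\int_{S_\omega}w_v+L^{-9n-1}dH.
\end{equation}

We now bound $\lambda(W)$ from below. Let $v\in S_\omega$. By \eqref{direction}, every exponent $m'$ of $x^{m-m^*}f_\gamma$ has $\log|u^{m'}|_v\leq3\tau w_v$, and every deleted one has $\log|u^{m'}|_v\leq2\tau w_v-T_v$. The triangle inequality gives
$$
\log\frac{|P_m(u)|_v}{\|f_\gamma\|_v}\leq3\tau w_v-\min\{p_v(f_\gamma),T_v\}+\mathrm{O}(d\chi_v).
$$
Apply Lemma \ref{cramer} (i) to $W^+$, with every $A_i$ equal to $\|f_\gamma\|_v$. We have $e_v(W)\leq e_v(W^+)$, and $\log|u^m|_v\geq-3\tau w_v$ on $I_0$ by \eqref{direction}. Thus
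$$
\ell_v(W)\geq\min\{p_v(f_\gamma),T_v\}-6\tau w_v-\log\Theta_v-\mathrm{O}(d\chi_v),
$$
where $\Theta_v\geq1$ and $\int\log\Theta_v\ll D_0^nd\rho\leq\kappa^2dH$. Together with \eqref{upper}, this yields
$$
\int_{S_\omega}\min\{p_v(f_\gamma)^+,2Ld\,w_v\}\ll\frac dL\int_{S_\omega}w_v+L^{-9n-1}dH.
$$
Summing over the $\mathrm{O}(L^{9n})$ vectors $\omega$ proves the theorem, since the places with $w_v=0$ contribute nothing.
\end{proof}

\subsection{The power saving and the optimality of the range}

\begin{proof}[Proof of Corollary \ref{power}]
Let $c_1\leq1$ and $C_1\geq1$ be constants for which Theorem \ref{main} holds, and put $c=c_1\delta/(4C_1)$. Let $R\geq2$ and $d'\geq1$ be powers of $2$, and put $\eta=2^nR^{1-\delta}d'^{\,1-n}$. Whenever $d'\leq\eta$, apply the theorem with $u=(1,\dots,1)$, with degree $d'$, and with $\epsilon=R^{-c}/2$. For each $R$ there are $\mathrm{O}(\log R)$ such $d'$, and the exceptional sets have total size
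$$
\ll R^{\,r+C_1c-c_1\delta}\log R\ll_\delta R^{r-c}.
$$
Let $E$ consist of $\Gamma(1)$ and, for each $R$, of the exceptional elements with height in $(R/2,R]$. Then $E$ has the stated size.

Let $z,d,f,g$ be as in the corollary. Choose $R$ and $d'$ with $R/2<h(z)\leq R$ and $d\leq d'<2d$. Then $\eta\geq2(d+h(f,g))$, so the theorem applies and gives $\GG(f,g;z)\leq\epsilon d'h(z)\leq d\,h(z)^{1-c}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The polynomials of degree at most $d$ which vanish at $z$ form a space of dimension at least $d^n/n!$ and height at most $d\,h(z)+\mathrm{O}(\log2d)$. By \eqref{siegel}, it contains $P\neq0$ with $\hgt(P)\ll h(z)/d^{n-1}+\log2d$. Scale $P$ so that one coefficient is $1$.

Choose $i$ with $h(z_i)\geq h(z)/n$. The polynomials $x_i^d-a$, for $a=1,\dots,d+2$, are pairwise coprime. At most $d$ of them share a factor with $P$, and at most one vanishes at $z$. Let $f$ be one of the others, and put $g=f+P$. Then $f$ and $g$ are coprime, $h(f,g)$ is as stated, and $f(z)=g(z)\neq0$. Finally,
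$$
\log\gcd(f(z),g(z))=h(z_i^d-a)\geq d\,h(z_i)-\log2a.\qedhere
$$
\end{proof}

\section{Consequences for linear recurrence sequences}\label{rec}

In this section, implied constants may depend on $\delta$ and on the given sequences.

\begin{proof}[Proof of Theorem \ref{order}]
The group $\Gamma=\langle(a,b)\rangle$ is Zariski dense in $\Gm^2$ and has rank one. The point $z=(a^m,b^m)$ has height $m\log(ab)\geq m$. The polynomials $P(x_1)$ and $Q(x_2)$ are coprime, and the first does not vanish at the origin. Corollary \ref{power} gives the bound $d\,(m\log ab)^{1-c}$, outside a set of $\mathrm{O}(N^{1-c})$ integers $m\leq N$ which does not depend on $d$, $P$ or $Q$. It remains to decrease $c$ and discard finitely many $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrence}]
Choose a basis of the group generated by the roots. If necessary, extend it to multiplicatively independent algebraic numbers $a_1,\dots,a_n$ with $n\geq2$. Put $z_m=(a_1^m,\dots,a_n^m)$. The group $\Gamma=\langle z_1\rangle$ is Zariski dense, and $h(z_m)=m\,h(z_1)$.

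The sequences $F$ and $G$ correspond to coprime elements of $\Qb[t,x_1^{\pm1},\dots,x_n^{\pm1}]$. Hence there are $e\in\ZZ^n$ and coprime $f,g\in\Qb[t,x_1,\dots,x_n]$ with
$$
F(m)=z_m^e\,f(m,z_m),\qquad G(m)=z_m^e\,g(m,z_m).
$$
For all large $m$, the polynomials $f_m=f(m,\cdot)$ and $g_m=g(m,\cdot)$ are nonzero and coprime. This is \cite[Proposition 4.2]{GW} if both $f$ and $g$ involve some $x_i$, and is clear otherwise. Their degrees are bounded and $h(f_m,g_m)\ll\log m$.

For large $m$, none of the numbers $p_i(m)$, $q_j(m)$ is zero. Therefore
$$
|z_m^e|_v\,M_v(z_m)=\max_{i,j}\{|\alpha_i|_v,|\beta_j|_v\}^m\geq1
$$
at every place. It follows that $\log\gcd(F(m),G(m))\leq\GG(f_m,g_m;z_m)$. Corollary \ref{power} with $\delta=1/2$ bounds this by $\mathrm{O}(m^{1-c})$ for all but $\mathrm{O}(N^{1-c})$ integers $m\leq N$. Replacing $c$ by $c/2$ completes the proof.
\end{proof}

\end{document}
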